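# Swap, repeat, subtract: a short proof of the degrees-of-freedom theorem for full-duplex multicell networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chae, Jeon and Lim proved a lower bound on the sum degrees of freedom (DoF) of a network of $K$ full-duplex cells with $M$-antenna base stations and $N$ users per cell in each direction. Their proof uses two asymptotic interference-alignment constructions and two linear programs. We replace these by two identities, each involving two time slots, and an elementary lemma on pairing slots. The proof is self-contained and uses only causal channel knowledge. It also gives the stronger bound $K\min\{M,N\}$, which equals their upper bound for every $K\ge2$.

## 1. Model and results

We use the model of [1]. There are $K$ cells. Each has $N$ single-antenna uplink users, $N$ single-antenna downlink users, and a base station (BS) with $M$ transmit and $M$ receive antennas. Each uplink user has a message for its BS, and each BS has a message for each of its downlink users. The messages are independent.

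Stacking all transmit antennas and all receive antennas, the channel in slot $t$ is

$$y[t]=H(S[t])\,x[t]+z[t].$$

The noise entries are i.i.d. $\mathcal N(0,1)$. The entries of $H$ from a BS to itself are zero. The other entries, say $L$ of them, are the coordinates of $S[t]\in\mathbb R^L$. These gains are i.i.d. over coordinates and time, have a continuous distribution, and are known to all nodes. Each transmitter has average power at most $P$.

Rates are *achievable* at power $P$ if the error probability can be made to vanish as the block length grows. A message sent at rate $R(P)$ has $\lim_{P\to\infty}R(P)/(\frac12\log P)$ DoF. Write $d_\Sigma$ for the optimal sum DoF.

The main theorem of [1] is the following. We have merged its last two cases into $D_4$.

**Theorem 1** (Chae–Jeon–Lim [1, Theorem 1]). *Put*

$$D_1=\frac{KMN(M+N)}{M^2+MN+N^2},\qquad D_2=\frac{M^2+2MN}{M+N},$$

$$D_3=\min\Big\{\frac{KM}{K-1},(K-1)N\Big\}\ \ (K\ge2),\qquad D_4=\min\Big\{M+\frac MK,\;KN\Big\}.$$

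*Then*

$$d_\Sigma\ge\begin{cases}D_1,& M\le (K-2)N,\\ \max\{D_1,D_2,D_3\},&(K-2)N<M<(K-1)N,\\ D_4,& M\ge (K-1)N.\end{cases}$$

We prove a stronger statement.

**Theorem 2.** *For all $K,M,N\ge1$, the sum DoF $K\min\{M,N\}$ is achievable. For $K=1$, the sum DoF $\min\{2M,N\}$ is achievable. In both cases the transmitters need to know only the present and past gains.*

**Theorem 2 implies Theorem 1.** For $K=1$ only the last case occurs, and $D_4=\min\{2M,N\}$. For $K\ge2$, each bound is at most $\min\{KM,KN\}$ in the range where it is used:

- For $D_1$, use $M^2+MN+N^2>(M+N)\max\{M,N\}$.
- For $D_2$, we have $D_2=M+\frac{MN}{M+N}<\min\{2M,M+N\}$, and $M+N<KN$ in its range.
- For $D_3$ and $D_4$, use $\frac K{K-1}\le K$ and $1+\frac1K<K$. ∎

### Previous work

The proof in [1] is the only proof of Theorem 1 that I know of, and I know of no later improvement of its bound. It builds separate uplink and downlink beamformers from monomials in the gains, following the asymptotic alignment method of Cadambe and Jafar [2]. A second construction combines such beamformers with zero forcing. The proof counts the dimensions occupied by each kind of interference, solves a linear program for each construction, and in one range also switches off a cell. The same paper gives the upper bound $d_\Sigma\le K\min\{M,N\}$ for $K\ge2$ [1, Theorem 3]. The single-cell value $\min\{2M,N\}$ is due to Jeon, Chae and Lim [3] and, independently, Bai, Diggavi and Sabharwal [4].

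Our proof draws on two known ideas.

The first is to pair slots according to their quantized gains. This is the ergodic interference alignment of Nazer, Gastpar, Jafar and Vishwanath [5], which Sahai, Diggavi and Sabharwal [6] applied to a single full-duplex cell. Those results assume uniformly distributed phases, so they do not cover the present model, in which the gains may all be positive. Pairings for interference channels with asymmetric fading were studied in [7]. Pairing by a permutation of matrix entries was used for two-hop networks in [8].

The second is to treat antennas as separate users and a full-duplex network as an interference channel; see [2, 9].

### What is new

The contribution is a short proof of all cases of Theorem 1, together with the stronger multicell bound in Theorem 2. The proof rests on one choice: pair each slot with a later slot in which the desired uplink and downlink gains have been exchanged and all other gains are unchanged. A single subtraction then removes every kind of interference. No monomial beamformers, dimension counts or optimization are needed.

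Beyond elementary probability and entropy inequalities, the only result we quote is Shannon's point-to-point random coding theorem.

## 2. Two ideal slots

Let $\sigma$ be a permutation of the $L$ coordinates of $S$. Consider the noiseless two-slot channel

$$y=H(S)\,x,\qquad y'=H(\sigma S)\,x'. \tag{1}$$

Primes always refer to the second slot.

A **two-slot scheme serving $Q$ messages** is a choice of $\sigma$ and a linear code for (1) of the following kind. Each of the $Q$ messages supplies one real symbol. Each transmitter sends linear combinations of its own symbols. For almost every $S$, each receiver recovers each symbol intended for it exactly, as a linear combination of its own outputs. All coefficients are measurable functions of $S$.

### Scheme A: any $K$, with $Q=2K\min\{M,N\}$

In every cell, and for each $j\le\min\{M,N\}$, form two links:

- from uplink user $j$ to receive antenna $j$ of the BS;
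- from transmit antenna $j$ of the BS to downlink user $j$.

All other antennas are unused. This gives $Q$ links, no two of which share an antenna. For each cell and each $j$, let $\sigma$ exchange the gains of these two links. Let it fix all remaining gains.

Write $a_{ik}$ for the gain from the transmit antenna of link $k$ to the receive antenna of link $i$. Then $a'_{ik}=a_{ik}$ for $k\ne i$. Each link $k$ sends its symbol $s_k$ in both slots, and each receiver subtracts:

$$y_i-y_i'=\sum_k(a_{ik}-a'_{ik})\,s_k=(a_{ii}-a'_{ii})\,s_i. \tag{2}$$

The gains $a_{ii}$ and $a'_{ii}$ are two different coordinates of $S$, so they are almost surely unequal. Hence $s_i$ is recovered.

### Scheme B: $K=1$, with $Q=2\min\{2M,N\}$

Use $r=\min\{2M,N\}$ uplink users and $r$ downlink users. If the uplink users send $u\in\mathbb R^r$ and the BS sends $b\in\mathbb R^M$, the outputs are

$$y_{\rm BS}=Fu,\qquad y_{\rm DL}=Gb+Cu,$$

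where $F$ is $M\times r$, $G$ is $r\times M$ and $C$ is $r\times r$. Let $\sigma$ exchange $F$ with $G^{\mathsf T}$ and fix all remaining gains. Thus $F'=G^{\mathsf T}$, $G'=F^{\mathsf T}$ and $C'=C$.

The $2M\times r$ matrix

$$A=\begin{pmatrix}F\\ G^{\mathsf T}\end{pmatrix}$$

has rank $r$ almost surely, because its top $r\times r$ minor is a nonzero polynomial in independent continuous variables.

The uplink users send their symbols $u$ in both slots. The BS receives $Au$ and recovers $u$. To deliver the downlink symbols $d\in\mathbb R^r$, the BS sends the vectors $b,b'$ defined by

$$\begin{pmatrix}-b'\\ b\end{pmatrix}=A(A^{\mathsf T}A)^{-1}d.$$

Each downlink user subtracts and obtains its own symbol:

$$y_{\rm DL}-y'_{\rm DL}=Gb-F^{\mathsf T}b'=A^{\mathsf T}\begin{pmatrix}-b'\\ b\end{pmatrix}=d. \tag{3}$$

## 3. From two ideal slots to the actual channel

**Lemma.** *If a two-slot scheme serves $Q$ messages, then these messages can simultaneously achieve $\frac12$ DoF each, using only present and past gains.*

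*Proof.* First normalize the scheme. Multiply all transmit coefficients by a common positive function of $S$ so that their squares sum to one. With independent $\mathcal N(0,P)$ symbols,

$$\mathbb E\big[\|x\|^2+\|x'\|^2\,\big|\,S\big]=P. \tag{4}$$

Scale each receive combination to unit norm. Fix one message, with symbol $s$; the analysis is the same for each. In the ideal channel (1), its receiver now computes

$$v^{\mathsf T}y+v'^{\mathsf T}y'=\alpha(S)\,s,\qquad \|v\|^2+\|v'\|^2=1.$$

Here $\alpha(S)\neq0$ almost surely, and $\alpha$ does not depend on $P$.

**Step 1: pair the slots.** Fix a large $P$ and take a block of $2T$ slots. Give slot $t$ the label

$$\lfloor\sqrt P\,\sigma S[t]\rfloor\ \text{ if } t\le T,\qquad \lfloor\sqrt P\,S[t]\rfloor\ \text{ if } t>T,$$

with floors taken coordinatewise. Since the gains are i.i.d., $\sigma S$ has the same law as $S$. So all labels are i.i.d., with some law $(p_\ell)$ on $\mathbb Z^L$.

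Pair the $k$th slot labelled $\ell$ in the first half with the $k$th slot labelled $\ell$ in the second half, whenever both exist. By the law of large numbers, the fraction of slots labelled $\ell$ in each half tends to $p_\ell$ as $T\to\infty$. The expected number of pairs labelled $\ell$ is therefore $(p_\ell+o(1))T$. Summing over a finite set of labels of total probability greater than $1-1/P$, we can fix $T$ so that the expected number of pairs is at least $(1-1/P)T$.

In a pair $(t,t')$, the vectors $S[t']$ and $\sigma S[t]$ differ by less than $P^{-1/2}$ in each coordinate. Hence $\Delta=H(S[t'])-H(\sigma S[t])$ satisfies, in Frobenius norm,

$$\|\Delta\|_F^2\le L/P. \tag{5}$$

**Step 2: run the scheme.** In each slot $t\le T$, take fresh independent $\mathcal N(0,P)$ symbols and send the vector $x$ that the scheme prescribes for $S[t]$. If a partner $t'$ arrives, send the corresponding $x'$ there. Stay silent in unpaired slots of the second half. This rule uses only present and past gains.

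Let $s_t$ be the symbol of our message in slot $t$, and let $\Gamma$ denote all gains in the block. From a pair $(t,t')$ the receiver computes

$$w_t=v^{\mathsf T}y[t]+v'^{\mathsf T}y[t']=\alpha(S[t])\,s_t+e_t,$$

where

$$e_t=v'^{\mathsf T}\Delta x'+v^{\mathsf T}z[t]+v'^{\mathsf T}z[t'].$$

By (4), (5) and the independence of the noise,

$$\mathbb E[e_t^2\mid\Gamma]\le (L/P)\,P+1=L+1. \tag{6}$$

**Step 3: count the rate.** Call $t\le T$ *useful* if it is paired and $\alpha(S[t])^2\ge1/\log P$. This depends only on $\Gamma$. The expected number of useful slots is at least $(1-\varepsilon_P)T$, where

$$\varepsilon_P=\frac1P+\Pr\Big\{\alpha(S)^2<\frac1{\log P}\Big\}\longrightarrow0\qquad(P\to\infty).$$

Condition on a value of $\Gamma$ for which $t$ is useful. By (6), $w_t/\alpha(S[t])$ estimates $s_t$ with mean squared error at most $(L+1)\log P$. Since the Gaussian maximizes differential entropy for a given second moment,

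$$h(s_t)-h(s_t\mid w_t)\ge\frac12\log\frac{P}{(L+1)\log P}.$$

Let $Y$ be everything the receiver hears in the block. The $s_t$ are independent of one another and of $\Gamma$, so

$$\frac{I(s_1,\dots,s_T;\,Y,\Gamma)}{2T}\ge\frac1{2T}\sum_{t\le T}I(s_t;Y\mid\Gamma)\ge\frac{1-\varepsilon_P}{4}\log\frac{P}{(L+1)\log P}. \tag{7}$$

The right side is $(\frac12-o(1))\cdot\frac12\log P$.

Finally, code over many blocks, drawing an independent i.i.d. $\mathcal N(0,P)$ codebook for each message. Averaged over the other codebooks, each message sees a memoryless point-to-point channel, used once per block, with input $(s_1,\dots,s_T)$ and output $(Y,\Gamma)$. Shannon's random coding theorem [10] says that on a memoryless channel, the average error probability of an i.i.d. codebook tends to zero at every rate below the input–output mutual information. This covers every rate per slot below the right side of (7).

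By (4), the expected energy per block is at most $TP$, which is half of each transmitter's budget. Let a transmitter fall silent if it is about to exceed its total budget. By the law of large numbers, this happens with vanishing probability. A union bound over the $Q$ messages now gives deterministic codebooks that meet the power constraints and have vanishing error probability for all messages. ∎

**Proof of Theorem 2.** Apply the Lemma to Schemes A and B. ∎

This also completes the proof of Theorem 1.

## 4. Remarks

1. **Size of the improvement.** The inequalities in Section 1 show that Theorem 2 is strictly stronger than Theorem 1 whenever $K\ge3$ and $M<K^2N/(K+1)$. For $M=N$ and $K\ge3$, the bound rises from $\frac23KM$ to $KM$.

2. **Optimality.** Combined with the upper bound in [1, Theorem 3], Theorem 2 gives $d_\Sigma=K\min\{M,N\}$ for all $K\ge2$. That upper bound is not reproved here and plays no part in the proofs above.

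3. **Self-interference.** Scheme A never uses the vanishing of the gains from a BS to itself. If those gains are i.i.d. like the others, include them in $S$. The same proof then achieves $K\min\{M,N\}$ with no self-interference suppression.

4. **Delay.** As with other ergodic alignment schemes, the block length $2T$ grows with $P$. The definition of DoF in [1] permits this, since the code length tends to infinity before $P$ does.
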